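\documentclass[notitlepage,11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newtheorem{bei}[satz]{Example}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Tree modules via matrix reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Weist's theorem that every Schur root of a quiver without oriented cycles has an indecomposable tree module, and that imaginary Schur roots and their multiples have at least two. Both modules come from one matrix reduction, carried out once with the largest possible ranks and once with the smallest ranks that stability allows. No earlier result on tree modules is used.
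\end{abstract}

\section{Introduction}
Once bases are fixed, a representation of a quiver is a collection of matrices. Their non-zero entries are the arrows of a graph on the basis vectors, the \emph{coefficient quiver}. For an indecomposable representation this graph is connected. The sparsest possibility is therefore a tree, and one then speaks of a \emph{tree module}. Ringel \cite[Problem 9]{rin3} asked whether every root of a quiver without oriented cycles has an indecomposable tree module, and whether an imaginary root has several.

Real Schur roots are covered by his theorem that exceptional modules are tree modules \cite{rin1}. The generalised Kronecker quivers were treated by Weist \cite{wei1} and, more briefly, by Ringel \cite{rin4}. Weist then proved that every imaginary Schur root, and every multiple of an isotropic Schur root, has at least two non-isomorphic indecomposable tree modules \cite[Theorems 3.17 and 3.18]{wei2}. He splits the root by the algorithm of Derksen and Weyman \cite{dw} and distinguishes three types of splitting. The pieces are then reassembled by means of perpendicular categories, reflection functors and the two earlier theorems.

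The purpose of this paper is a simpler proof of this result, see Theorem \ref{main}. It needs no decomposition of the root, and it includes the exceptional and the Kronecker case. Apart from linear algebra we use only Schofield's results on general representations and the projectivity of King's moduli spaces. We also find that every indivisible Schur root has a stable tree module.

The idea is to normalise the matrices of a representation one block at a time. At each step the block can be cleared, or it has a rank, or it has eigenvalues. As long as no non-zero eigenvalue is chosen, the coefficient quiver remains a forest. If we always choose the smallest rank that a stable representation can have, then eigenvalues never occur, because they would be non-constant functions on a projective variety. If we always choose the largest rank and the eigenvalue zero, then there are no extensions between different trees of the forest, and this forces it to be connected. For an imaginary root the two procedures must choose different ranks at some step, so their results are not isomorphic.

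The reduction is Belitskii's algorithm \cite{bel,ser}, and we prove the part of it that we need. Xu and Zhang \cite{xz} showed that one of its canonical forms is indecomposable precisely if its number of links is one less than its dimension. Such a form may also contain non-zero eigenvalues, and our contribution consists of the two rules for avoiding them. Matrix reduction is applied to exceptional modules in \cite{jim}. Stability is used to find tree modules in \cite{wei1,kw}, there by means of torus actions. Our use of vanishing extensions follows Kac's treatment of the canonical decomposition \cite{kac}, and gluing along single matrix entries is taken from \cite{rin1,wei2}.

Theorem 3.17 of \cite{wei2} is worded for all isotropic roots, but its proof concerns the multiples of isotropic Schur roots, and we read it in this sense. We make no claim about other isotropic roots. The difference is explained in the last section, after two examples of the reduction.

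\section{Generalities}
Throughout, $Q=(Q_0,Q_1)$ is a finite quiver without oriented cycles, and representations are finite-dimensional over an algebraically closed field $k$. For a dimension vector $\alpha$ put
\[R=R_\alpha(Q)=\bigoplus_{\rho:i\to j}\Hom_k(k^{\alpha_i},k^{\alpha_j}),\qquad \g=\bigoplus_{i\in Q_0}\End_k(k^{\alpha_i}).\]
For $X\in R$ and $\varphi\in\g$ write $\varphi X=(\varphi_jX_\rho)_{\rho:i\to j}$ and $X\varphi=(X_\rho\varphi_i)_{\rho:i\to j}$. The map
\[\gamma_X:\g\to R,\qquad \varphi\mapsto\varphi X-X\varphi,\]
has kernel $\End(X)$ and cokernel $\Ext(X,X)$, see \cite{rin2}. If $X=A\oplus B$, it respects the resulting $2\times2$ block decompositions, and its two off-diagonal parts have cokernels $\Ext(A,B)$ and $\Ext(B,A)$. In particular, the Euler form $\Sc{\alpha}{\beta}=\sum_i\alpha_i\beta_i-\sum_{\rho:i\to j}\alpha_i\beta_j$ satisfies
\[\Sc{\alpha}{\alpha}=\dim\End(X)-\dim\Ext(X,X).\]
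We call $\alpha$ a \emph{root} if some $X\in R$ is indecomposable, and a \emph{Schur root} if some $X\in R$ has $\End(X)=k$. A root is \emph{real} if $\Sc{\alpha}{\alpha}=1$, \emph{imaginary} if $\Sc{\alpha}{\alpha}\le0$ and \emph{isotropic} if $\Sc{\alpha}{\alpha}=0$.

\begin{defi}
The \emph{coefficient quiver} of $X\in R$ has the standard basis vectors as vertices and one arrow for each non-zero entry of the matrices $X_\rho$. A \emph{tree module} is a representation isomorphic to one whose coefficient quiver is a tree.
\end{defi}

Having a subrepresentation of dimension $\varepsilon$ is a closed condition on $R$. We write $\varepsilon\hookrightarrow\alpha$ if it holds on all of $R$. The following is \cite[Theorems 3.3 and 6.1]{sch}; for positive characteristic see also \cite{cb}.

\begin{satz}\label{schofield}
\begin{enumerate}
\item We have $\varepsilon\hookrightarrow\alpha$ if and only if $\Ext(A,B)=0$ for some representations $A$ and $B$ of dimensions $\varepsilon$ and $\alpha-\varepsilon$.
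\item A non-zero dimension vector $\alpha$ is a Schur root if and only if $\Sc{\varepsilon}{\alpha}-\Sc{\alpha}{\varepsilon}>0$ for all $\varepsilon\hookrightarrow\alpha$ other than $0$ and $\alpha$.
\end{enumerate}
\end{satz}

Let $\theta:\mathbb{Z}Q_0\to\mathbb{Z}$ be linear. A representation $X\neq0$ with $\theta(\udim X)=0$ is \emph{semistable} if $\theta(\udim U)\ge0$ for all subrepresentations $0\neq U\subsetneq X$, and \emph{stable} if these inequalities are strict. Direct sums of semistable representations are semistable. A stable representation has endomorphism ring $k$, and the stable representations form an open subset $R^s\subseteq R$. The first part of the next lemma also appears in \cite[Section 2.2]{bpt}.

\begin{lem}\label{theta}
\begin{enumerate}
\item Every Schur root is a multiple of an indivisible Schur root.
\item Let $\beta$ be an indivisible Schur root and $d\geq1$. There is a $\theta$ such that some representation of dimension $\beta$ is stable and $\theta(\varepsilon)\neq0$ for all $0\le\varepsilon\le d\beta$ with $\varepsilon\notin\mathbb{Z}\beta$.
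\end{enumerate}
\end{lem}
\begin{proof}
Since $\Ext(A,B)=0$ implies $\Ext(A^d,B^d)=0$, we see that $\varepsilon\hookrightarrow\beta$ implies $d\varepsilon\hookrightarrow d\beta$. So if $d\beta$ satisfies the criterion of Theorem \ref{schofield}(2), then $\beta$ does. This proves (1).

By the same criterion, a general representation of dimension $\beta$ is stable for $\Sc{-}{\beta}-\Sc{\beta}{-}$. This amounts to finitely many strict inequalities, which survive a small rational perturbation within the hyperplane $\theta(\beta)=0$. We choose one that avoids the finitely many equations $\theta(\varepsilon)=0$ and clear denominators.
\end{proof}

For such a $\theta$, all semistable representations of dimension $\beta$ are stable. Thus the following result \cite[Propositions 4.3 and 5.3]{kin} applies.

\begin{satz}\label{king}
If $\beta$ is indivisible and all semistable representations of dimension $\beta$ are stable, then they have a fine moduli space $M$, and $M$ is projective.
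\end{satz}

Let $\cO=k[[t]]$ and $K=k((t))$. The points of $R^s(\cO)$ are the tuples of matrices over $\cO$ that are stable modulo $t$. We need Theorem \ref{king} only in the following form:
\begin{equation}\label{proper}
\text{every point of $R^s(K)$ is isomorphic over $K$ to a point of $R^s(\cO)$.}
\end{equation}
Indeed, the corresponding map $\mathrm{Spec}\,K\to M$ extends to $\mathrm{Spec}\,\cO$. The pull-back of the universal representation consists of free modules because $\cO$ is local.

\section{Construction of tree modules}
We begin with the reduction step, in a form which keeps track of the coefficient quiver. In the second subsection we reduce with minimal ranks. In the third we reduce with maximal ranks and compare the two results. We write $I_m$ for the identity matrix of size $m$, and $J_m$ for the nilpotent Jordan block with ones above the diagonal.

\subsection{Partial normal forms}
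Suppose that the standard basis of each $k^{\alpha_i}$ is cut into consecutive non-empty intervals, called \emph{blocks}. Let $P\subseteq\g$ be the algebra of block upper triangular tuples, and let $\varphi_b$ denote the diagonal submatrix of $\varphi\in P$ at a block $b$. A \emph{position} is a triple $\pi=(\rho,b,c)$ consisting of an arrow $\rho:i\to j$, a block $b$ at $i$ and a block $c$ at $j$. For $Y\in R$, let $Y_\pi$ be the submatrix of $Y_\rho$ with columns $b$ and rows $c$.

\begin{defi}
A \emph{partial normal form} $(X,N)$ is given by a division into blocks and two disjoint sets of positions, the \emph{links} and the \emph{free positions}. The two blocks of a link have equal size. The representation $X$ has identity matrices at the links and zeros elsewhere, and $N\subseteq R$ is the space of tuples supported in the free positions. We require:
\begin{enumerate}
\item[(N1)] The graph $\Gamma$ with the blocks as vertices and the links as edges is a forest.
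\item[(N2)] $PN+NP\subseteq N$.
\item[(N3)] Every homomorphism $\varphi$ between two members of $X+N$ lies in $P$, and $\varphi_b=\varphi_c$ whenever $b$ and $c$ are in the same component of $\Gamma$. The same holds over every extension field of $k$.
\end{enumerate}
\end{defi}

A component of $\Gamma$ with blocks of size $m$ contributes $m$ copies of itself to the coefficient quiver of $X$, which is therefore a forest. The \emph{trivial} form $(0,R)$ has one block at each vertex of the support of $\alpha$, and all its positions are free.

Let $(X,N)$ be a partial normal form with $N\ne0$. Choose an arrow $\rho$ which has a free position. Among its free positions take $\pi=(\rho,b,c)$ with $b$ leftmost and, subject to this, $c$ lowest. Put $N'=\{n\in N\mid n_\pi=0\}$. Let $L\subseteq P$ be the algebra of block diagonal tuples whose diagonal submatrices are constant on each component of $\Gamma$. Its elements commute with $X$. Finally, define
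\[\Lambda=\{\varphi\in P\mid\text{the diagonal part of $\varphi$ lies in $L$, and }\varphi X-X\varphi\in N\},\]
and $\delta(\varphi)=(\varphi X-X\varphi)_\pi$ for $\varphi\in\Lambda$. Note that $L\subseteq\Lambda$ and $\delta(L)=0$.

\begin{lem}\label{corner}
\begin{enumerate}
\item We have $PN'+N'P\subseteq N'$. For $Y,Z\in X+N$ and $\varphi\in\Lambda$ we have $\varphi Y-Z\varphi\in N$ and
\begin{equation}\label{block}
(\varphi Y-Z\varphi)_\pi=\delta(\varphi)+\varphi_cY_\pi-Z_\pi\varphi_b.
\end{equation}
\item Homomorphisms between members of $X+N$ lie in $\Lambda$. Conjugation by an invertible element of $\Lambda$ preserves $X+N$.
\item The map $\delta$ is either zero or onto the space of all matrices of the size of $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
There is no free position to the left of $\pi$ or below it. Hence $(\varphi n)_\pi=\varphi_cn_\pi$ and $(n\varphi)_\pi=n_\pi\varphi_b$ for $\varphi\in P$ and $n\in N$. Together with (N2) this gives (1).

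If $\varphi Y=Z\varphi$, then (N3) applies, and $\varphi X-X\varphi=(Z-X)\varphi-\varphi(Y-X)\in N$. If $\varphi\in\Lambda$ is invertible, then $\varphi Y\varphi^{-1}-X=(\varphi Y-X\varphi)\varphi^{-1}\in N$. This is (2).

For $l\in L$ and $\varphi\in\Lambda$, both $l\varphi$ and $\varphi l$ lie in $\Lambda$, with $\delta(l\varphi)=l_c\delta(\varphi)$ and $\delta(\varphi l)=\delta(\varphi)l_b$. So the image of $\delta$ is closed under left and right multiplication by arbitrary square matrices, and (3) follows.
\end{proof}

The same computations are valid over extension fields of $k$. Formula (\ref{block}) and the statement on conjugation also hold over $\cO$. In particular, if $\delta=0$, then an isomorphism $\varphi:Y\to Z$ between members of $X+N$ satisfies
\begin{equation}\label{iso}
Z_\pi=\varphi_cY_\pi\varphi_b^{-1}.
\end{equation}
Let $X'$ be obtained from $X$ by inserting the following matrix $W$ at $\pi$.
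\begin{itemize}
\item \emph{Regularisation.} If $\delta\neq0$, take $W=0$.
\item \emph{Edge reduction.} If $\delta=0$ and $b,c$ lie in different components of $\Gamma$, choose $0\le r\le\min(|b|,|c|)$ and take $W=\left(\begin{smallmatrix}0&I_r\\0&0\end{smallmatrix}\right)$. The step is called \emph{degenerate} if $r<\min(|b|,|c|)$.
\item \emph{Loop reduction.} If $\delta=0$ and $b,c$ lie in the same component, take $W=J_m$, where $m=|b|=|c|$.
\end{itemize}

\begin{lem}\label{step}
After a subdivision of the blocks, $(X',N')$ is a partial normal form.
\end{lem}
\begin{proof}
Subdividing only makes $P$ smaller, so (N2) follows from Lemma \ref{corner}. For a regularisation we keep the blocks and the links, and there is nothing more to check. In the other cases let $\varphi$ be a homomorphism between members of $X'+N'\subseteq X+N$, over any extension field. Then $\varphi$ lies in $\Lambda$, and $\varphi_cW=W\varphi_b$ by (\ref{block}).

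For an edge reduction this equation says that
\[\varphi_b=\begin{pmatrix}*&*\\0&\psi\end{pmatrix},\qquad\varphi_c=\begin{pmatrix}\psi&*\\0&*\end{pmatrix}\]
with the same $r\times r$ matrix $\psi$. Cut every block in the component of $b$ into parts of sizes $|b|-r,\,r$, and every block in the component of $c$ into parts of sizes $r,\,|c|-r$. Each of the two trees is replaced by two copies, of which we discard those of size zero. The new link $I_r$ joins the two copies of size $r$. Thus (N1) and (N3) hold.

For a loop reduction, $\varphi_b=\varphi_c$ commutes with $J_m$, so it is upper triangular with constant diagonal. Cut every block of the component into single basis vectors. The tree is replaced by $m$ copies, and the $m-1$ entries of $J_m$ join them in a row to form one tree. Again (N1) and (N3) hold.
\end{proof}

A \emph{reduction} is a sequence of such steps starting from the trivial form. Each step shrinks both $N$ and the affine space $X+N$, and it removes no arrow from the coefficient quiver of $X$. If we continue until $N=0$, we say that the reduction \emph{ends in} $X$.

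\begin{lem}\label{tangent}
Suppose that $(X,N)$ is reached without degenerate steps. Let $C\subseteq R$ be the space of tuples supported in the positions where loop reductions were made. Then
\[R=\gamma_Y(\g)+N+C\qquad\text{for all }Y\in X+N.\]
\end{lem}
\begin{proof}
This is clear for the trivial form. Consider a step from $(X,N)$ to $(X',N')$, and let $Y\in X'+N'$. A loop reduction merely transfers the position $\pi$ from $N$ to $C$. In the other cases it is enough to show that $N=\gamma_Y(\Lambda)+N'$. By Lemma \ref{corner} we have $\gamma_Y(\Lambda)\subseteq N$ and
\[\gamma_Y(\varphi)_\pi=\delta(\varphi)+\varphi_cW-W\varphi_b.\]
For a regularisation this is $\delta(\varphi)$, which takes all values. For a non-degenerate edge reduction, $W$ is injective or surjective, and $\varphi_b$ and $\varphi_c$ can be chosen independently with $\varphi\in L$. So again all values are taken.
\end{proof}

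\subsection{Stable tree modules}
For the rest of this section we fix an indivisible Schur root $\beta$, an integer $d\ge1$ and a form $\theta$ as in Lemma \ref{theta}.

\begin{pro}\label{low}
There is a reduction in dimension $\beta$ which contains no loop reduction and ends in a stable tree module $E$.
\end{pro}
\begin{proof}
Call $(X,N)$ \emph{complete} if $(X+N)^s=(X+N)\cap R^s$ is non-empty and every point of $(X+N)^s(K)$ is isomorphic to a point of $(X+N)^s(\cO)$. The trivial form is complete by (\ref{proper}). We show that from a complete form with $N\neq0$ we can pass to another complete form, and that the step is never a loop reduction.

Suppose that $\delta\ne0$, and let $Y$ be a point of $X+N$ over $k$ or $\cO$. Choose $\varphi\in\Lambda$ over the same ring with $\delta(\varphi)=-Y_\pi$. Since $\delta(L)=0$, we may assume that the diagonal part of $\varphi$ is zero. Then $1+\varphi$ is invertible, and by (\ref{block}) it conjugates $Y$ into $X+N'$. Hence the regularisation is complete.

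Suppose that the step is an edge reduction. We take for $r$ the smallest rank of $Y_\pi$ with $Y\in(X+N)^s$. Conjugation by $L$ performs arbitrary row and column operations on $Y_\pi$, so $(X'+N')^s$ is non-empty. A point of $(X'+N')^s(K)$ is isomorphic to some $Z\in(X+N)^s(\cO)$. The matrix $Z_\pi$ has rank $r$ over $K$ by (\ref{iso}), and rank at least $r$ modulo $t$ by the choice of $r$. Its non-zero elementary divisors are therefore units, and row and column operations over $\cO$ turn it into $W$. These operations move $Z$ into $(X'+N')^s(\cO)$, as required.

Finally, suppose that the step is a loop reduction. Take $Y\in(X+N)^s$, and let $Y(u)$ be obtained by adding $uI_m$ to $Y_\pi$. Since stability is open, $Y(u)$ is stable for almost all $u\in k$. Thus $Y(t^{-1})\in(X+N)^s(K)$, and this point is isomorphic to some $Z\in(X+N)^s(\cO)$. Here $\varphi_b=\varphi_c$ in (\ref{iso}), so $\det Z_\pi=\det(Y_\pi+t^{-1}I_m)$. The left side lies in $\cO$ and the right side does not, a contradiction.

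We end with a complete form $(E,0)$. Then $E$ is stable, hence indecomposable, and so its coefficient quiver is a connected forest.
\end{proof}

\subsection{Tree modules for imaginary Schur roots and their multiples}

\begin{pro}\label{high}
Let $\beta$ be imaginary. If a reduction in dimension $d\beta$ has no degenerate step and ends in $X$, then $X$ is an indecomposable tree module.
\end{pro}
\begin{proof}
By Lemma \ref{tangent} we have $R=\gamma_X(\g)+C$. Since $\Sc{d\beta}{d\beta}\le0$, we have $\Ext(X,X)\ne0$. So at least one loop reduction was made.

Assume that the coefficient quiver of $X$ is the disjoint union of two non-empty parts, and let $X=A\oplus B$ be the corresponding decomposition. A loop reduction puts all rows and columns of its position into one tree. Hence $C$ is block diagonal with respect to $A\oplus B$, and it follows that $\Ext(A,B)=\Ext(B,A)=0$. By Theorem \ref{schofield}(1), the semistable representation $E^d$ has subrepresentations of dimensions $\udim A$ and $\udim B$. So $\theta$ is non-negative on these two vectors, and therefore zero on both. By the choice of $\theta$ we get $\udim A=a\beta$ with $0<a<d$. For $d=1$ this is already a contradiction.

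For general $d$, consider the form just before the first loop reduction. Let $T_1,\dots,T_p$ be the components of its forest. Let $m_u$ be the size of the blocks of $T_u$, and let $\tau_u\in\mathbb{N}Q_0$ count these blocks at each vertex. The $\tau_u$ are linearly independent. Indeed, this holds for the trivial form, and a non-degenerate edge reduction replaces two of them by their sum and at most one of the two. Now $A$ contains some number $n_u$ of the $m_u$ copies of $T_u$, and
\[d\beta=\sum_um_u\tau_u,\qquad a\beta=\sum_un_u\tau_u.\]
Thus $n_u=am_u/d$, and so $0<n_u<m_u$ for all $u$. But the loop reduction joins all copies of one of the $T_u$, a contradiction.

The coefficient quiver of $X$ is therefore a tree. This means that the final forest $\Gamma$ is connected and that its blocks have size one. By (N3), every endomorphism of $X$ is a scalar plus a strictly upper triangular tuple. Hence $X$ is indecomposable.
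\end{proof}

\begin{satz}\label{main}
Let $\alpha$ be a Schur root or a positive multiple of an isotropic Schur root. Then there is an indecomposable tree module of dimension $\alpha$. If $\Sc{\alpha}{\alpha}\le0$, there are at least two non-isomorphic ones.
\end{satz}
\begin{proof}
By Lemma \ref{theta} we can write $\alpha=d\beta$ with an indivisible Schur root $\beta$. Let $E$ be as in Proposition \ref{low}. If $\Sc{\alpha}{\alpha}=1$, then $d=1$ and we are done.

Otherwise $\Sc{\beta}{\beta}\le0$ and $\Ext(E,E)\neq0$. By Lemma \ref{tangent}, the reduction ending in $E$ must contain a degenerate step. Let $(X,N)$ be the form just before the first such step, and let $\pi$ be the position of that step. The same lemma gives $R_\beta(Q)=\gamma_E(\g)+N$. So there is a $\xi\in N\setminus\gamma_E(\g)$ which has one entry equal to $1$ and all other entries zero. Put
\[E_d=E\otimes I_d+\xi\otimes J_d.\]
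Its coefficient quiver consists of $d$ copies of that of $E$, joined in a row by $d-1$ arrows. So $E_d$ is a tree module of dimension $\alpha$.

A homomorphism $E\to E_d$ is a tuple $(\varphi_1,\dots,\varphi_d)$ in $\g$ with $\gamma_E(\varphi_j)=\xi\varphi_{j+1}$, where $\varphi_{d+1}=0$. Its last non-zero member $\varphi_j$ is an endomorphism of $E$, hence a scalar. Since $\xi\notin\gamma_E(\g)$, we must have $j=1$. Thus $\dim\Hom(E,E_d)=1$. On the other hand, $E_d$ has a filtration with all factors $E$, so every non-zero factor module of $E_d$ receives a non-zero map from $E$. Applying this to direct summands, we see that $E_d$ is indecomposable.

For the second module, replace each basis vector by $d$ consecutive ones in the steps leading to $(X,N)$. This tensors $N$, $P$, $L$ and $\Lambda$ with the matrix algebra $M_d(k)$, and it replaces $\delta$ by $\delta\otimes\mathrm{id}$. So each step keeps its type and remains non-degenerate, and we reach the form
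\[(X\otimes I_d,\;N\otimes M_d(k))\]
in dimension $\alpha$. The step at $\pi$ is still an edge reduction. We make it with maximal rank and continue without degenerate steps. By Proposition \ref{high} we end in an indecomposable tree module $F_d$.

Both $E_d$ and $F_d$ lie in $X\otimes I_d+N\otimes M_d(k)$, and $(F_d)_\pi$ has maximal rank. The map $(E_d)_\pi=E_\pi\otimes I_d+\xi_\pi\otimes J_d$ is block triangular in suitable bases, with all diagonal blocks equal to $E_\pi$. Since $E_\pi$ is neither injective nor surjective, the same is true of $(E_d)_\pi$. By (\ref{iso}), the modules $E_d$ and $F_d$ are not isomorphic.
\end{proof}

\section{Examples}

\begin{bei}
Take the Kronecker quiver with arrows $\rho_1,\rho_2$ and $\beta=(1,1)$, and reduce $\rho_1$ first. Every non-zero pair of scalars is stable, so the minimal ranks give $E=(0,1)$ and $E_d=(J_d,I_d)$. With maximal ranks, $\rho_1$ becomes $I_d$ and the position of $\rho_2$ becomes a loop. Hence $F_d=(I_d,J_d)$.
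\end{bei}

\begin{bei}
For the $4$-subspace quiver and $\beta=(2;1,1,1,1)$, a representation consists of four vectors $v_1,\dots,v_4\in k^2$. We reduce them in this order, with $d=1$.

Maximal ranks give $v_1=e_1$ and make the lower entry of $v_2$ equal to $1$. Its upper entry is then removed by a regularisation. Three more edge reductions follow, and the upper entry of $v_4$ is a loop. We obtain
\[F_1=(e_1,\;e_2,\;e_1+e_2,\;e_2).\]
For $\theta=(7;-2,-4,-4,-4)$, stability means that $v_1\neq0$ and that $v_2,v_3,v_4$ are pairwise independent. So the lower entry of $v_2$ may vanish, and this is the only degenerate step. Minimal ranks lead to
\[E=(e_1,\;e_1,\;e_2,\;e_1+e_2).\]
\end{bei}

\begin{bei}
The proof of \cite[Corollary 3.16]{wei2}, on which Theorem 3.17 of that paper rests, starts from a canonical decomposition into copies of one isotropic root. Such a decomposition exists for the multiples of isotropic Schur roots, but not for every isotropic root.

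Consider two arrows $1\to2$ together with a path $1\to3\to2$, and let $\alpha=(1,1,2)$. Then $\Sc{\alpha}{\alpha}=0$. If the two maps along the path are non-zero with composition zero, and one of the parallel arrows is non-zero, the endomorphism ring is local. So $\alpha$ is an indivisible isotropic root. But in a general representation the kernel of the map $3\to2$ splits off, so $\alpha$ is not a Schur root.

A theorem for all isotropic roots would in fact contain a statement about real roots which are not Schur roots. Let $\varepsilon$ be a real root with $\varepsilon_i=1$. Add a vertex of dimension one and two arrows from $i$ to it. This gives an isotropic root. In an indecomposable tree module for it the new basis vector is a leaf, and deleting this leaf gives an indecomposable tree module of dimension $\varepsilon$. This would apply to the real root $(48,1,1,1,15,15,18,18,46)$ of the $8$-subspace quiver, which \cite[Example 4.1]{wei2} presents as lying beyond the methods of that paper.
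\end{bei}

\end{document}
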